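\documentclass[11pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\oD}{\overline{D}}
\numberwithin{equation}{section}

\begin{document}

\title[Rigidity of shy couplings]{Rigidity of shy couplings of reflected Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J65. Secondary 58J65, 91A24.}
\keywords{Shy couplings, reflected Brownian motion, Lion and Man}

\begin{abstract}
A coupling is shy if, with positive probability, the two processes stay a positive distance apart for all time. We show that reflected Brownian motion in a bounded Lipschitz planar domain with at most one hole has a shy co-adapted coupling if and only if the domain is invariant under a non-trivial rotation whose center lies outside its closure. For every $k\ge2$ we give a domain with $k$ holes which has a shy Markovian coupling, but no shy coupling in which one process is a function of the other. This answers, in the plane, the rigidity question of Benjamini, Burdzy and Chen. In every dimension, we also show that a shy co-adapted coupling in a smooth bounded domain forces the boundary to contain two disjoint geodesic arcs with the same curvature function. Hence a generic smooth domain, of any topology, has no such coupling.
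\end{abstract}

\maketitle

\section{Introduction}

In Rad\'o's game of the \emph{Lion and Man} (\cite{Littlewood}), two players with the same top speed move in a bounded arena. If the arena has a hole, the Man can keep the Lion at a distance forever by running around it. This paper asks what is left of this strategy when both players are reflected Brownian motions, and the Man may only choose how his path is coupled with that of the Lion.

Let $X,Y$ be normally reflected Brownian motions in a bounded domain $D\subset\R^n$. Their coupling is \emph{co-adapted} if each of them is Markov, with the usual transition probabilities, in a common filtration. It is \emph{Markovian} if the pair is Markov as well, and \emph{shy} if
\[
P\Big(\inf_{t\ge0}|X(t)-Y(t)|>0\Big)>0.
\]
We call it \emph{rigid} if $Y(t)=f(X(t))$ for a deterministic Borel function $f$. An isometry $f$ of $\oD$ without fixed points, such as a rotation of an annulus, gives a rigid shy coupling.

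Shy couplings were introduced by Benjamini, Burdzy and Chen \cite{BBC}, who excluded them in strictly convex $C^2$ planar domains. Kendall \cite{Kendall} extended this to all bounded convex planar domains, and to strictly convex domains in any dimension. Bramson, Burdzy and Kendall \cite{BBK1} excluded them in bounded CAT(0) domains satisfying exterior sphere and interior cone conditions, hence in simply connected planar domains of this regularity. In \cite{BBK2} they treated a further class, which contains regular star-shaped domains. These last two criteria rest on showing that the Lion wins the deterministic game, so they do not decide a case as simple as a disc with an off-center hole. In the other direction, Pascu and Popescu \cite{PP2} constructed shy couplings on large classes of manifolds without boundary, with no symmetry assumption.

Does shyness in a bounded Euclidean domain always come from a symmetry? The question goes back to the open problems at the end of Section 4 of \cite{BBC}. It appears in Burdzy's list \cite{Burdzy} in the following form: if $D$ has a shy coupling, must it have a rigid shy coupling? For metric graphs the answer is negative (\cite[Example 3.9]{BBC}).

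We answer the question in the plane, where the outcome depends on the number of holes, that is, of bounded components of $\R^2\setminus\oD$. With at most one hole the answer is positive, and with any larger number it is negative. In arbitrary dimension and for arbitrary topology, we show that shy couplings are exceptional.

\begin{theorem}\label{t:main}
\begin{enumerate}
\item[(a)] A bounded Lipschitz domain $D\subset\R^2$ with at most one hole has a shy co-adapted coupling if and only if it is invariant under a non-trivial rotation with center outside $\oD$.
\item[(b)] For every $k\ge2$ there is a bounded Lipschitz domain in $\R^2$ with $k$ holes which has a shy Markovian coupling and no rigid shy coupling.
\item[(c)] Let $D_*\subset\R^n$, $n\ge2$, be a bounded domain with $C^\infty$ boundary. For a residual set of smooth embeddings $e:\overline{D_*}\to\R^n$, the domain $e(D_*)$ has no shy co-adapted coupling.
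\end{enumerate}
\end{theorem}

The idea behind (a) and (c) comes from the description by Pascu and Popescu \cite{PP1} of the couplings of deterministic distance in spaces of constant curvature. When a distance between two Brownian motions is deterministic, its martingale part vanishes. What remains, namely the brackets and the drift produced by the transverse noise, then constrains the geometry. A shy coupling need not have deterministic distance, but one can look at the configurations where a suitable distance is smallest. In (a), a conformal angular distance started at its minimum stays constant, and comparing brackets produces the rotation. In (c), the closest pairs slide along a geodesic of $\oD$. Where this geodesic bends around the boundary, the transverse noise contributes a term of order $t^{3/4}$ at each end, and the two terms must balance.

The passage from Brownian paths to pursuit in Lemma \ref{l:lion} is a form of the large deviation and Girsanov arguments of \cite{BBC} and \cite{BBK1}. The use of CAT(0) geometry in pursuit follows \cite{ABG} and \cite{BBK1}.

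The paper is organized as follows. Section \ref{s:p} reduces the problem to the study of certain closed sets of pairs. Parts (a) and (b) are proved in Sections \ref{s:one} and \ref{s:many}. Section \ref{s:smooth} contains the curvature identity for smooth domains (Theorem \ref{t:twin}). In Section \ref{s:c} we deduce part (c) and collect some examples and remarks.

\section{Preliminaries}\label{s:p}

Let $D$ be a bounded Lipschitz domain, and let $d$ be the intrinsic (length) distance on $\oD$. Lipschitz constants of paths refer to $d$.

Reflected Brownian motion is a Feller diffusion on $\oD$ with a continuous, positive, symmetric density $p_t(x,y)$ (see \cite{BH}). Its law on path space depends continuously on the starting point, and its law at time $t$ tends in total variation to the uniform law. We write $P_t$ for its semigroup. We will use Varadhan's formula
\begin{equation}\label{e:var}
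\lim_{t\to0}2t\log p_t(x,y)=-d(x,y)^2\qquad\text{uniformly on }\oD\times\oD.
\end{equation}
It follows from the theorem of Norris \cite{Norris} for Lipschitz Riemannian manifolds, applied to the double of $\oD$.

We call a non-empty compact set $\cR\subset\oD\times\oD$ \emph{viable} if, for every $(x,y)\in\cR$, some coupling of reflected Brownian motions started at $x$ and $y$ stays in $\cR$ for all time, almost surely. This coupling is not required to be co-adapted. Viability is preserved when the two coordinates are exchanged.

\begin{lemma}\label{l:viable}
If $D$ has a shy co-adapted coupling, then there is a viable set disjoint from the diagonal.
\end{lemma}

\begin{proof}
Let $(\mathcal F_t)$ be the common filtration. Choose $\varepsilon>0$ such that $A=\{|X(t)-Y(t)|\ge\varepsilon\text{ for all }t\}$ has positive probability, and put $M(t)=P(A\mid\mathcal F_t)$. For $k\ge2$, let $\cR_k$ be the closure of the union, over $t\ge0$, of the supports of the measures
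\[
P\big((X(t),Y(t))\in\cdot\,,\ M(t)>1-1/k\big).
\]
These compact sets decrease, lie in $\{|x-y|\ge\varepsilon\}$, and are non-empty by L\'evy's zero-one law. Let $\cR$ be their intersection.

Given $(x,y)\in\cR$, choose times $t_k$ and events $F_k\in\mathcal F_{t_k}$ of positive probability on which $M(t_k)>1-1/k$ and $(X(t_k),Y(t_k))$ is within $1/k$ of $(x,y)$. Let $Q_k$ be the law of $(X,Y)(t_k+\cdot)$ given $F_k$. By co-adaptedness, its marginals converge to the laws of reflected Brownian motion started at $x$ and at $y$. Hence $(Q_k)$ has a limit point $Q$, which is a coupling of these laws.

Since $\E(1-M(t_k+t)\mid F_k)\le1/k$, the $Q_k$-probability that the pair is outside $\cR_j$ at time $t$ is at most $j/k$. Thus under $Q$ the pair is almost surely in $\cR$ at each fixed time, and by continuity at all times.
\end{proof}

\begin{lemma}\label{l:lion}
Let $\cR$ be viable and $(x,y)\in\cR$. For every $1$-Lipschitz path $x(\cdot)$ starting at $x$ there is a $1$-Lipschitz path $y(\cdot)$ starting at $y$ such that $(x(t),y(t))\in\cR$ for all $t$.
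\end{lemma}

\begin{proof}
Let $x'\in\oD$, $r=d(x,x')$ and $\eta>0$, and take a coupling from $(x,y)$ which stays in $\cR$. By \eqref{e:var}, for small $t$,
\[
P\big(d(X(t),x')<\eta\big)>P\big(d(Y(t),y)>r+2\eta\big).
\]
So $\cR$ contains a pair whose first point is within $\eta$ of $x'$ and whose second point is within $r+2\eta$ of $y$. Letting $\eta\to0$, we find $y'$ with $(x',y')\in\cR$ and $d(y,y')\le d(x,x')$. Apply this step by step along finer and finer partitions, interpolate by shortest paths, and use the Arzel\`a--Ascoli theorem.
\end{proof}

We refer to $x(\cdot)$ as the Lion's path and to $y(\cdot)$ as the Man's response. Either coordinate may play the Lion. In Sections \ref{s:one} and \ref{s:smooth}, $\cR$ is a viable set disjoint from the diagonal, and
\[
m=\min_{(x,y)\in\cR}d(x,y)>0.
\]

\section{Planar domains with at most one hole}\label{s:one}

\begin{theorem}\label{t:one}
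Let $D\subset\R^2$ be a bounded Lipschitz domain with at most one hole. Then $D$ has a shy co-adapted coupling if and only if it is invariant under a non-trivial rotation $f$ with center outside $\oD$.
\end{theorem}

If such an $f$ exists, then $(X,f(X))$ is shy. For the converse we first show that the two players cannot pass each other. Assume for now that $D$ has exactly one hole.

The closure of a Lipschitz Jordan domain is CAT(0) in its intrinsic metric (\cite{Bishop}). So $\oD$ is locally CAT(0), and its universal cover $\widetilde D$ is CAT(0) (\cite[II.4.1]{BrH}). We write $d$ for its distance too. In particular, the distance between two geodesics parametrized at constant speed is a convex function of the parameter. A generator $\sigma$ of the deck group acts cocompactly and translates a geodesic line $\gamma$, the \emph{axis}, by some $\ell>0$ (\cite[II.6]{BrH}).

The axis is the only geodesic line. Indeed, any other line is at bounded distance from it, so the two bound a flat strip (\cite[II.2.13]{BrH}). By invariance of domain, the middle line of the strip would project to a complete straight line in $D$, which is bounded.

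Consider the Busemann functions and their sum,
\[
b_\pm(z)=\lim_{t\to\infty}\big(d(z,\gamma(\pm t))-t\big),\qquad T=b_++b_-\ge0.
\]
The functions $b_\pm$ are convex, $1$-Lipschitz and proper, with $b_\pm(\gamma(a))=\mp a$ and $b_\pm\circ\sigma=b_\pm\mp\ell$. Thus $T$ is bounded. From every point there is a \emph{$\pm$ray}, along which $b_\pm$ decreases at unit rate. We need two facts, which also hold with the signs exchanged.

\begin{enumerate}
\item[(i)] If $d(z_k,z_{k+1})\le r$ and $b_+(z_k)-b_+(z_{k+1})\to r>0$, then $d(z_k,\gamma)\to0$. To see this, shift the index and translate by powers of $\sigma$. Every limit of the resulting sequences lies on a geodesic line, hence on the axis.
\item[(ii)] If $T(z)=0$, the two rays from $z$ form a line, so $z$ is on the axis. If $T(z)>0$, then $T$ tends to $0$ along the $+$ray from $z$, by (i). By convexity its initial derivative along this ray is strictly negative.
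\end{enumerate}

Let $\widetilde\cR\subset\widetilde D\times\widetilde D$ be the full preimage of $\cR$. We have $d\ge m$ on $\widetilde\cR$, and Lemma \ref{l:lion} holds for $\widetilde\cR$ by lifting paths. Put $g_\pm(x,y)=b_\pm(x)-b_\pm(y)$.

\begin{lemma}\label{l:pass}
The function $g_+$ does not vanish on $\widetilde\cR$.
\end{lemma}

\begin{proof}
Suppose that it does. We first bring one player to the axis, and then show that he catches the other.

\emph{Step 1.} Let $Q=\min(|g_+|,|g_-|)$ if $g_+g_-<0$, and $Q=0$ otherwise. For a large constant $N$, consider
\[
\Phi(x,y)=NQ(x,y)^2+\min(T(x),T(y)).
\]
This function is continuous and invariant under the diagonal action of $\sigma$. Since $g_++g_-=T(x)-T(y)$ is bounded, $\Phi\to\infty$ as $d(x,y)\to\infty$. So $\Phi$ attains its minimum over $\widetilde\cR$ at some $(x,y)$. The minimum is at most $\sup T$, because $Q$ vanishes somewhere on $\widetilde\cR$. For $N$ large we therefore have $Q(x,y)<m/2$.

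Exchanging the players and the two ends if necessary, we may assume that $T(x)\le T(y)$ and $g_+\ge g_-$ at $(x,y)$. Then $Q=\max(g_+,0)$ there.

Suppose that $T(x)>0$. Move $x$ a small distance $s$ along its $+$ray, and let the Man respond. Then $g_+$ does not increase, and by (ii) the second term of $\Phi$ decreases by at least $c_1s$ for some $c_1>0$. If $Q$ was positive, then $g_-$ remains negative, so $Q$ does not increase. If $Q$ was zero, it becomes at most $2s$. In both cases $\Phi$ decreases for small $s$, a contradiction. Hence $x=\gamma(a_0)$ for some $a_0$, and $g_\pm(x,y)<m/2$.

\emph{Step 2.} For $z\in\widetilde D$ let
\[
I(z)=[-b_+(z)-m/2,\ b_-(z)+m/2].
\]
This interval has length at least $m$, its endpoints are $1$-Lipschitz in $z$, and $a_0\in I(y)$. By cocompactness there is $\Lambda\ge m$ such that $d(\gamma(a),z)\le\Lambda$ whenever $a\in I(z)$.

Put $r=m/4$, $y_0=y_1=y$, $x_1=x$ and $f_1=0$. Suppose that we have $(x_k,y_k)\in\widetilde\cR$ and $a_{k-1}\in I(y_{k-1})$, that $d(y_{k-1},y_k)\le r$, and that $x_k$ lies at the fraction $f_k$ of the geodesic from $\gamma(a_{k-1})$ to $y_{k-1}$. Let $a_k$ be the point of $I(y_k)$ nearest to $a_{k-1}$, and set
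\[
\varepsilon_k=r-|a_k-a_{k-1}|\ge0,\qquad f_{k+1}=f_k+(1-f_k)\varepsilon_k/\Lambda.
\]
Let $x_{k+1}$ lie at the fraction $f_{k+1}$ of the geodesic from $\gamma(a_k)$ to $y_k$. By convexity of the distance,
\[
d(x_k,x_{k+1})\le(1-f_k)(r-\varepsilon_k)+f_kr+(f_{k+1}-f_k)\Lambda=r.
\]
Lemma \ref{l:lion} gives $y_{k+1}$ with $(x_{k+1},y_{k+1})\in\widetilde\cR$ and $d(y_k,y_{k+1})\le r$, which continues the construction. Since $d(x_{k+1},y_{k+1})\ge m$,
\begin{equation}\label{e:frac}
(1-f_{k+1})\,d(\gamma(a_k),y_k)\ge 3m/4.
\end{equation}
As $1-f_{k+1}=\prod_{j\le k}(1-\varepsilon_j/\Lambda)$, it follows that $\varepsilon_k\to0$.

So for large $k$ we have $a_k\ne a_{k-1}$, and $a_k$ is an endpoint of $I(y_k)$. It is always the same endpoint, because $2r<m$; say it is the left one. Then $a_k=-b_+(y_k)-m/2$, and $a_k-a_{k-1}=r-\varepsilon_k$. By (i), $y_k$ approaches the axis. Hence $d(\gamma(a_k),y_k)\to m/2$, contradicting \eqref{e:frac}.
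\end{proof}

\begin{proof}[Proof of Theorem \ref{t:one}]
Assume that there is a shy co-adapted coupling, and take $\cR$ from Lemma \ref{l:viable}.

If $D$ has no hole, then $\oD$ is itself CAT(0). Run Step 2 from any $(x,y)\in\cR$, with the fixed point $x$ in place of $\gamma(a_k)$ and with $\Lambda$ the diameter. Then $\varepsilon_k=r$ for all $k$, which contradicts \eqref{e:frac}. So $D$ has one hole.

A conformal map of $D$ onto a round annulus extends to a homeomorphism of the closures. Taking a logarithm, we identify $\widetilde D$ with a strip $\{w:0\le\operatorname{Im}w\le\lambda\}$. The covering map $G$ is then holomorphic in the interior and $2\pi$-periodic. Let $h(w)=\operatorname{Re}w$.

If $\widetilde X$ is the lift of a reflected Brownian motion, then $h(\widetilde X)$ is a continuous local martingale, since $h$ is harmonic and satisfies the Neumann condition. It is in fact a martingale. Indeed, $h(\widetilde X)$ changes by at most a constant between successive exits of $X$ from balls of a small fixed radius, and by the Feller property the number of such exits before a given time is integrable.

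\emph{The angular distance can be made deterministic.} Replacing $y$ by $\sigma y$ adds $\ell$ to $g_+(x,y)$. By Lemma \ref{l:pass}, $g_+$ therefore omits all integer multiples of $\ell$ on $\widetilde\cR$. So the non-empty set $\widetilde\cR_0=\widetilde\cR\cap\{0<g_+<\ell\}$ is open and closed in $\widetilde\cR$, and it is compact modulo the diagonal action of $\sigma$. Let $c$ be the minimum of $h(w')-h(w)$ over $(w,w')\in\widetilde\cR_0$, and let $\cR'$ be the set where it is attained.

Start at a point of $\cR'$, and lift a coupling which stays in $\cR$. The lift stays in $\widetilde\cR_0$, so $h(\widetilde Y(t))-h(\widetilde X(t))\ge c$. This random variable has mean $c$. Hence it equals $c$, and the lifted coupling stays in $\cR'$.

\emph{Comparison of brackets.} Say that smooth functions $\psi,\psi'$ on the open strip \emph{match} if $\psi(w)=\psi'(w')$ for all $(w,w')\in\cR'$ with both points in the open strip. Starting from such a point, $\psi(\widetilde X)$ and $\psi'(\widetilde Y)$ then coincide on an initial time interval.

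Quadratic covariations are limits in probability of sums along the paths, so they coincide on this interval as well. Consequently, if $(\psi_1,\psi_1')$ and $(\psi_2,\psi_2')$ are matching pairs, then
\[
|G'|^{-2}\,\nabla\psi_1\cdot\nabla\psi_2\quad\text{matches}\quad|G'|^{-2}\,\nabla\psi_1'\cdot\nabla\psi_2'.
\]
We know that $h$ matches $h-c$. Using this pair twice, we see that $\varphi=\log|G'|$ matches itself. Using it together with $(\varphi,\varphi)$ and iterating, we see that every horizontal derivative of $\varphi$ matches itself. Since $\varphi$ is real analytic, for every interior pair $(w,w')\in\cR'$ we obtain
\begin{equation}\label{e:phi}
\varphi(w+t)=\varphi(w'+t),\qquad t\in\R.
\end{equation}

The curve $t\mapsto G(t+iu)$, $0\le t\le2\pi$, is a smooth Jordan curve, so its tangent turns by $\pm2\pi$. By the Cauchy--Riemann equations,
\[
\frac{d}{du}\int_0^{2\pi}\varphi(t+iu)\,dt=-\int_0^{2\pi}\partial_t\arg G'(t+iu)\,dt=\mp2\pi,
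\]
with a sign independent of $u$. Integrating \eqref{e:phi} over a period therefore gives $\operatorname{Im}w=\operatorname{Im}w'$, that is, $w'=w+c$.

The pair $(\widetilde X(1),\widetilde Y(1))$ is almost surely interior, and $X(1)$ has full support. It follows that $\varphi(w+c)=\varphi(w)$ on the open strip, and that $(G(w),G(w+c))\in\cR$ on the closed strip. The holomorphic function $G'(w+c)/G'(w)$ has modulus one, so it is constant. Thus $G(w+c)=f(G(w))$ for an orientation-preserving Euclidean isometry $f$.

We have $f(D)=D$, and $f$ has no fixed point in $\oD$ because its graph over $\oD$ lies in $\cR$. As $D$ is bounded, $f$ is a non-trivial rotation with center outside $\oD$.
\end{proof}

\section{Planar domains with several holes}\label{s:many}

The examples are obtained by unfolding a rigid coupling across a straight side. Fix $k\ge2$, and let $\varrho$ be the half-turn about the center $o$ of the square $(0,1)^2$. Let $D_0$ be this square with the following pairwise disjoint closed discs removed:
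\begin{itemize}
\item the disc with center $o$ and radius $1/8$;
\item $k-2$ small discs centered on the left side and contained in $\{1/2<z_2<1\}$;
\item the images of these $k-2$ discs under $\varrho$.
\end{itemize}
Then $\varrho(D_0)=D_0$. Let $D$ be the interior of the union of $\overline{D_0}$ and its mirror image in the line $z_1=0$. This is a Lipschitz domain with $k$ holes. For $k=2$ it is a $2\times1$ rectangle with a round hole in the middle of each half.

\begin{theorem}\label{t:many}
The domain $D$ has a Markovian coupling with $|X(t)-Y(t)|\ge1/4$ for all $t\ge0$. It has no rigid shy coupling, whether co-adapted or not.
\end{theorem}

\begin{proof}
Let $\Sigma=\overline{D_0}\cap\{z_1=0\}$, and write $z^{e}=(ez_1,z_2)$ for $e=\pm1$. Let $Z$ be a reflected Brownian motion in $D_0$, started at an interior point. Give each excursion of $Z$ away from $\Sigma$ a sign, and do the same for $\varrho Z$. The two initial signs are $+1$, and all the others are independent and fair. With $e(t)$ and $e'(t)$ the current signs, put
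\[
X(t)=Z(t)^{e(t)},\qquad Y(t)=(\varrho Z(t))^{e'(t)}.
\]
These processes are continuous. The pair is Markov in the filtration generated by $Z$ and the signs of the excursions already begun.

Let $q_t$ be the transition density of $Z$, and $q^0_t$ that of $Z$ killed on $\Sigma$. Given the joint past at time $s$, the density of $X(s+t)$ at $z^e$ is
\[
\tfrac12\big(q_t(Z(s),z)+e\,e(s)\,q_t^0(Z(s),z)\big).
\]
This is $p_t(X(s),z^e)$, as one sees by splitting functions on $D$ into even and odd parts. The same holds for $Y$, so we have a Markovian coupling. Folding does not increase distances, hence
\[
|X-Y|\ge|Z-\varrho Z|=2|Z-o|\ge1/4.
\]

Now let $X$ and $Y=f(X)$ be any two reflected Brownian motions in $D$. Letting $s\to\infty$ in the law of $(Y(s),Y(s+t))$, we see that $Ug=g\circ f$ is an isometry of $L^2(D)$ with $U^*P_tU=P_t$ for all $t$. Expanding the square gives $\|P_tUg-UP_tg\|_2^2=0$, so
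\begin{equation}\label{e:inter}
P_t(g\circ f)=(P_tg)\circ f\quad\text{almost everywhere}.
\end{equation}
For continuous $g$, the left side is continuous, and $P_tg\to g$ uniformly as $t\to0$. Hence $g\circ f$ has a continuous version. Taking the coordinate functions for $g$, we may replace $f$ by a continuous map of $\oD$, and then $Y=f(X)$ still holds.

Now \eqref{e:inter} holds everywhere, so the graph of $f$ is viable. By Lemma \ref{l:lion}, $f$ is $1$-Lipschitz for $d$. It is onto, since $Y(1)$ has full support. A surjective $1$-Lipschitz self-map of a compact metric space is an isometry (\cite[Section 1.6]{BBI}). Thus $f$ is a homeomorphism of $\oD$ which is locally a Euclidean isometry in $D$, and so it is the restriction of a Euclidean isometry.

Such a map preserves the convex hull $[-1,1]\times[0,1]$ of $\oD$, and therefore fixes the point $(0,1/2)\in D$. Since $X$ visits every neighborhood of this point, $\inf_t|X(t)-Y(t)|=0$ almost surely.
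\end{proof}

\section{Smooth domains in $\R^n$}\label{s:smooth}

In this section $D\subset\R^n$, $n\ge2$, is bounded with $C^\infty$ boundary, and $\delta$ is the signed distance to $\partial D$, positive in $D$. For a unit vector $v$ tangent to $\partial D$ at $z$, let
\[
\kappa(z,v)=\nabla^2\delta(z)(v,v).
\]
This normal curvature is positive, for instance, on the surface of a round hole. For a unit speed curve $\alpha$ in $\partial D$ we write $\kappa_\alpha(t)=\kappa(\alpha(t),\alpha'(t))$.

\begin{theorem}\label{t:twin}
If $D$ has a shy co-adapted coupling, then the hypersurface $\partial D$ contains two disjoint unit speed geodesic arcs $\alpha,\beta:(-s,s)\to\partial D$ such that
\[
\kappa_\alpha(t)=\kappa_\beta(t)>0,\qquad |t|<s.
\]
\end{theorem}

We use the following regularity theorem for a locally shortest unit speed curve $\gamma$ in $\oD$ (see \cite{ABB}). The derivative $\gamma'$ is Lipschitz. At almost every time, either $\gamma''=0$, or $\gamma\in\partial D$ and $\gamma''=-\kappa(\gamma,\gamma')\nabla\delta$ with $\kappa(\gamma,\gamma')\ge0$. In particular the Lipschitz constant of $\gamma'$ depends only on $D$. Moreover, $\gamma$ is straight on time intervals spent in $D$, and it is a geodesic of $\partial D$ on intervals spent in $\partial D$.

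Call a time $t$ \emph{regular} for $\gamma$ if $\gamma(t)\in D$, or if $\gamma$ maps a neighborhood of $t$ into $\partial D$. Regular times are dense.

An \emph{extremal line} is a $1$-Lipschitz curve $\gamma:\R\to\oD$ such that $(\gamma(t),\gamma(t+m))\in\cR$ for all $t$. Since $d\ge m$ on $\cR$, it has unit speed and is shortest on every interval of length $m$.

A curve with the same property on a compact interval $[a,b]$, $b-a\ge m$, extends to an extremal line. Indeed, let the Lion run along $\gamma|_{[b-m,b]}$, append the Man's response, and repeat. To extend backwards, exchange the roles. Starting with a shortest path between the points of a closest pair of $\cR$, we see that extremal lines exist. They form a compact, shift-invariant set.

Near a geodesic $\alpha$ of $\partial D$ we use coordinates $(\tau,w,\delta)$. Here $(\tau,w)\in\R\times\R^{n-2}$ are the Fermi coordinates along $\alpha$ of the nearest boundary point, so that $\alpha(\tau)=(\tau,0,0)$. Put $c_0=2\sqrt2/3$.

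\begin{lemma}\label{l:fermi}
Let $k=\kappa_\alpha(0)$ and $0<\varepsilon<1/5$. There are $\eta,C>0$ such that every curve $z(\cdot)$ in $\oD\cap\{|\tau|,|w|,\delta<\eta\}$ satisfies
\begin{equation}\label{e:metric}
\begin{aligned}
|\dot z|^2&\ge\dot\delta^2+\tfrac12|\dot w|^2+\big(1+(2k-\varepsilon)\delta-C|w|^2\big)\dot\tau^2,\\
|\dot z|^2&\le\dot\delta^2+2|\dot w|^2+\big(1+(2k+\varepsilon)\delta+C|w|^2\big)\dot\tau^2.
\end{aligned}
\end{equation}
Let $0<a<\eta$ and $\bar k=\max(k,0)+\varepsilon$. Every point $z=(\tau,w,\delta)\in\oD$ with $|\tau|\le a/2$ and with $|w|,\delta$ small enough is joined to $\alpha(\pm a)$ by a path in $\oD$ of length at most
\begin{equation}\label{e:join}
a\mp\tau+c_0\sqrt{\bar k}\,\delta^{3/2}+C_a|w|^2.
\end{equation}
As $z\to\alpha(0)$, this path converges uniformly to the corresponding arc of $\alpha$, and its length tends to $a$.
\end{lemma}

\begin{proof}
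Let $\xi$ be the boundary point nearest to $z$, and $S=\nabla^2\delta(\xi)$. Then $|\dot z|^2=\dot\delta^2+|(I+\delta S)\dot\xi|^2$. In Fermi coordinates,
\[
|\dot\xi|^2=(1+O(|w|^2))(\dot\tau^2+|\dot w|^2),\qquad
S\dot\xi\cdot\dot\xi=(k+O(|\tau|+|w|))\dot\tau^2+O\big(|\dot w|(|\dot\tau|+|\dot w|)\big).
\]
We obtain \eqref{e:metric} by using $C\delta|\dot w||\dot\tau|\le\frac14|\dot w|^2+C^2\delta^2\dot\tau^2$ and taking $\eta$ small.

For \eqref{e:join}, let $\tau$ move toward $\pm a$ at unit rate, let $w$ decrease linearly to $0$, and let the height after time $u$ be
\[
\delta(u)=\Big(\sqrt{\delta(0)}-u\sqrt{\bar k/2}\Big)_+^2.
\]
Then $\dot\delta^2=2\bar k\delta$, so by \eqref{e:metric} the speed is at most $1+2\bar k\delta+|\dot w|^2+C|w|^2$. Finally, $\int2\bar k\delta(u)\,du=c_0\sqrt{\bar k}\,\delta(0)^{3/2}$.
\end{proof}

The next lemma is the main step. It says that where the Man is forced to follow a bend, the Lion must be on a bend at least as sharp.

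\begin{lemma}\label{l:bend}
Let $\gamma$ be an extremal line and $0<s_0<m$. Assume that
\begin{enumerate}
\item[(H)] $\gamma([m-s_0,m+s_0])\subset\partial D$, $\kappa_\gamma(m)>0$, and every extremal line which agrees with $\gamma$ on $[0,m]$ also agrees with it on $[m,m+s_0]$.
\end{enumerate}
If $0$ is regular for $\gamma$, then $\gamma(0)\in\partial D$ and $\kappa_\gamma(0)\ge\kappa_\gamma(m)$.
\end{lemma}

\begin{proof}
Write $x=\gamma(0)$, $y=\gamma(m)$ and $k=\kappa_\gamma(m)$, and fix $0<\varepsilon<\min(1/5,k/2)$. Put
\[
k_1=(1-\varepsilon)(k-2\varepsilon),\qquad
k_0=\begin{cases}\max(\kappa_\gamma(0),0)+\varepsilon,&x\in\partial D,\\0,&x\in D.\end{cases}
\]
We claim that there is a constant $C_*$ such that, for all $(x',y')\in\cR$,
\begin{equation}\label{e:key}
(y'-y)\cdot\gamma'(m)-(x'-x)\cdot\gamma'(0)\ge c_0\sqrt{k_1}\,\delta(y')^{3/2}-c_0\sqrt{k_0}\,\delta(x')^{3/2}-C_*r^2,
\end{equation}
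where $r=|x'-x|+|y'-y|$. Since $D$ is bounded, it is enough to prove this for small $r$.

\emph{Step 1: the chase.} Use the coordinates $(\tau,w,\delta)$ along $\gamma(m+\cdot)$, with the constants $\eta,C$ of Lemma \ref{l:fermi}. Fix $a<\min(\eta,s_0,m/2)$. By \eqref{e:join} there is $C_1$ such that
\begin{equation}\label{e:behind}
d\big(\gamma(m-a),(\tau,w,\delta)\big)\le a+\tau+C_1(\delta^{3/2}+|w|^2)
\end{equation}
for $|\tau|\le a/2$ and small $|w|,\delta$. Next fix $s\le a/4$ so small that $2s(C_1+Cs)\le1/5$. We also require that $\gamma([0,s])\subset D$ if $x\in D$, and that Lemma \ref{l:fermi} applies along $\gamma|_{[-s,s]}$ if $x\in\partial D$.

The Lion runs at unit speed from $x'$ to $\gamma(s/2)$, and then along $\gamma$. For the first part he uses a segment if $x\in D$, and the path of Lemma \ref{l:fermi} otherwise. For small $r$, his position at a time $t\in[3s/4,s]$ is $\gamma(t-e)$, where the delay $e$ tends to $0$ with $r$ and satisfies
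\begin{equation}\label{e:delay}
e\le-(x'-x)\cdot\gamma'(0)+c_0\sqrt{k_0}\,\delta(x')^{3/2}+O(r^2).
\end{equation}
Let $y(t)$, $0\le t\le s$, be a response of the Man from $y'$.

As $r\to0$, the Lion's path converges to $\gamma|_{[0,s]}$. Any limit of the responses, appended to $\gamma|_{[0,m]}$, therefore extends to an extremal line. By (H), $y(\cdot)$ converges uniformly to $\gamma(m+\cdot)$. So for small $r$ we may write $y(t)=(\tau(t),w(t),\delta(t))$, with $|\tau|\le a/2$ and with $\sup|w|$ and $\sup\delta$ as small as we wish.

\emph{Step 2: the Man's delay.} Put $A=1+(2k-\varepsilon)\delta-C|w|^2$ and $B=\dot\delta^2+\frac12|\dot w|^2$. Since $|\dot y|\le1$, \eqref{e:metric} gives $\dot\tau\le A^{-1/2}(1-B/2)$. For small $\delta$ and $|w|$ we have
\[
1-\varepsilon\le A^{-1/2}\le1-(k-\varepsilon)\delta+C|w|^2,
\]
and hence
\[
\dot\tau\le1-\Big((k-2\varepsilon)\delta+\tfrac{1-\varepsilon}{2}\dot\delta^2\Big)-\varepsilon\delta-\tfrac15|\dot w|^2+C|w|^2.
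\]
The term in parentheses is at least $\sqrt{2k_1\delta}\,|\dot\delta|=c_0\sqrt{k_1}\,|(\delta^{3/2})^{\textstyle\cdot}|$. With $J(t)=\int_0^t\delta(u)\,du$, integration gives
\begin{equation}\label{e:man}
\tau(t)-t\le\tau(0)-c_0\sqrt{k_1}\big(\delta(0)^{3/2}-\delta(t)^{3/2}\big)-\varepsilon J(t)-\tfrac15\int_0^t|\dot w|^2+C\int_0^t|w|^2.
\end{equation}

The players are always at distance at least $m$. Going from the Lion to the Man through $\gamma(m-a)$ and using \eqref{e:behind}, we get for $t\in[3s/4,s]$
\[
0\le e+\tau(t)-t+C_1\big(\delta(t)^{3/2}+|w(t)|^2\big).
\]
Insert \eqref{e:man}, and use $|w(u)|^2\le2|w(0)|^2+2s\int_0^t|\dot w|^2$ for $u\le t$. By the choice of $s$, the terms involving $\dot w$ have a non-positive sum. Since $|w(0)|=O(r)$, we are left with
\begin{equation}\label{e:almost}
0\le e+\tau(0)-c_0\sqrt{k_1}\,\delta(0)^{3/2}+O(r^2)+\Big[(C_1+c_0\sqrt{k_1})\,\delta(t)^{3/2}-\varepsilon J(t)\Big].
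\end{equation}

The bracket is non-positive at some $t\in[3s/4,s]$. Otherwise $J'>(\varepsilon'J)^{2/3}$ on this interval, with $\varepsilon'=\varepsilon/(C_1+c_0\sqrt{k_1})$. This would give $J(s)\ge\varepsilon'^2(s/12)^3$, which is impossible when $\sup\delta$ is small. Now \eqref{e:key} follows from \eqref{e:almost}, \eqref{e:delay} and $\tau(0)=(y'-y)\cdot\gamma'(m)+O(r^2)$.

\emph{Step 3: the noise.} Let $Z$ be a reflected Brownian motion started at $z\in\oD$, and let $v$ be a unit vector, tangent to $\partial D$ if $z\in\partial D$. As $t\to0$,
\begin{equation}\label{e:mom}
\E|Z(t)-z|^2=O(t),\qquad\E\,(Z(t)-z)\cdot v=O(t).
\end{equation}
For $z\in\partial D$, use coordinates along the boundary geodesic with direction $v$, and apply It\^o's formula to suitable cut-offs of $\tau^2+|w|^2+\delta^2$ and of $\tau$. These functions satisfy the Neumann condition. For $z\in D$, use Euclidean coordinates in the same way.

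If $z\in\partial D$, then, until $Z$ leaves a collar of the boundary, $\delta(Z)$ is a one-dimensional Brownian motion with bounded drift, reflected at $0$. So $\delta(Z(t))/\sqrt t$ converges in law to $|N|$, with $N$ standard normal. It is bounded in $L^2$ by \eqref{e:mom}, and therefore
\[
\E\,\delta(Z(t))^{3/2}=\big(\E|N|^{3/2}+o(1)\big)\,t^{3/4}.
\]

Take a coupling from $(x,y)$ which stays in $\cR$. Apply \eqref{e:key} to $(X(t),Y(t))$, take expectations, divide by $t^{3/4}$ and let $t\to0$. We obtain $k_1\le k_0$. Since $k_1>0$, the point $x$ is on the boundary, and letting $\varepsilon\to0$ gives $\kappa_\gamma(0)\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:twin}]
Take $\cR$ from Lemma \ref{l:viable}. We will find a place where (H) holds at both ends. Let $\rho_*$ be the largest value of $|\gamma(t)|$ over all extremal lines and all times. Choose $\gamma$ attaining it at time $m$, and put $y_*=\gamma(m)$ and $v_*=\gamma'(m)$. Then $y_*\cdot v_*=0$.

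The function $|\gamma|^2$ has a maximum at $m$, so $(|\gamma|^2)''=2+2\gamma\cdot\gamma''$ is not almost everywhere positive in any neighborhood of $m$. Thus $|\gamma''|\ge1/\rho_*$ on a set of positive measure in every such neighborhood. By the regularity theorem, $y_*\in\partial D$, the vector $v_*$ is tangent there, and $\kappa(y_*,v_*)\ge1/\rho_*$.

Hence there are $s_1>0$ and a neighborhood $U_0$ of $(y_*,v_*)$ in the unit tangent bundle of $\partial D$ such that, for $(z,v)\in U_0$,
\[
\kappa(z,v)>0,\qquad z+uv\in D\ \text{ for }0<|u|\le s_1,\qquad|z\pm s_1v|>\rho_*.
\]
An extremal line which left the boundary at an element of $U_0$, forwards or backwards in time, would be straight for a time $s_1$ and would violate the definition of $\rho_*$. The derivatives of extremal lines are uniformly Lipschitz, so we get a smaller neighborhood $U$ and $s_0\in(0,m)$ with the following property:
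\begin{enumerate}
\item[(P)] if the position and velocity of an extremal line at time $t$ lie in $U$, then on $[t-s_0,t+s_0]$ it is the geodesic of $\partial D$ with these data.
\end{enumerate}

Choose $s\le s_0/3$ such that $(\gamma(m+t),\gamma'(m+t))\in U$ for $|t|\le2s$. Let $|t_0|<s$, and let $\tilde\gamma$ be any extremal line which agrees with $\gamma$ on $[t_0,t_0+m]$. By (P), $\tilde\gamma=\gamma$ on $[m-2s,m+2s]$, and $\tilde\gamma(t+\cdot)$ satisfies (H) for every $|t|<2s$.

By Lemma \ref{l:bend}, $\tilde\gamma(t)\in\partial D$ at all regular times in $(-2s,2s)$, hence by density at all times in this interval. All these times are then regular, and the lemma gives
\begin{equation}\label{e:oneway}
\kappa_{\tilde\gamma}(t)\ge\kappa_\gamma(m+t)>0,\qquad|t|<2s.
\end{equation}
This applies in particular to $\tilde\gamma=\gamma$.

Both $\tilde\gamma$ and $\gamma$ are thus geodesics of $\partial D$ on $(-2s,2s)$, with the same position and velocity at $t_0$. So they agree on $[t_0-s,t_0]$. This says that the reversed curve $\gamma(t_0+m-\cdot)$, which is an extremal line for $\cR$ with its coordinates exchanged, satisfies (H) with $s$ in place of $s_0$. The time $0$ is regular for it, so Lemma \ref{l:bend} gives $\kappa_\gamma(m+t_0)\ge\kappa_\gamma(t_0)$.

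Together with \eqref{e:oneway}, this shows that $\alpha=\gamma$ and $\beta=\gamma(m+\cdot)$ have the same positive curvature function on $(-s,s)$. Since $\gamma(0)\ne\gamma(m)$, the two arcs are disjoint once $s$ is small enough.
\end{proof}

\section{Corollaries and Remarks}\label{s:c}

Parts (a) and (b) of Theorem \ref{t:main} are Theorems \ref{t:one} and \ref{t:many}. Part (c) is the following consequence of Theorem \ref{t:twin}.

\begin{corollary}\label{c:generic}
Let $D_*\subset\R^n$, $n\ge2$, be a bounded smooth domain, and let $\mathcal E$ be the Baire space of smooth embeddings $\overline{D_*}\to\R^n$, with the $C^\infty$ topology. For $e$ in a residual subset of $\mathcal E$, the domain $e(D_*)$ has no shy co-adapted coupling.
\end{corollary}

\begin{proof}
Let $\mathcal M$ be the manifold of pairs $((p,v),(p',v'))$, where $p\ne p'$ are points of $\partial D_*$ and $v,v'$ are tangent directions at them. Its dimension is $N=4n-6$. For $e\in\mathcal E$, let $\kappa^{(j)}_e(p,v)$ be the $j$-th derivative at $0$ of the curvature function of the boundary geodesic of $e(D_*)$ determined by $(p,v)$. It depends smoothly on $v$ and on the $(j+2)$-jet of $e|_{\partial D_*}$ at $p$. Define $F_e:\mathcal M\to\R^{N+1}$ by
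\[
F_e=\big(\kappa_e^{(j)}(p,v)-\kappa_e^{(j)}(p',v')\big)_{0\le j\le N}.
\]
By Theorem \ref{t:twin}, $F_e$ has a zero whenever $e(D_*)$ has a shy co-adapted coupling. For compact $K\subset\mathcal M$, the set of $e$ such that $F_e$ has no zero in $K$ is open. It suffices to show that it is dense.

Fix $e$, and a smooth map $\nu:\overline{D_*}\to\R^n$ which on $\partial D_*$ is the inward unit normal of $e(D_*)$. Put $e_q=e+(q\circ e)\nu$, where $q$ is a small polynomial on $\R^n$ of degree at most $2N+5$.

Fix a point of $\mathcal M$ and $j\le N$, and let $\hat v$ be the unit vector in the direction $de(v)$. By Hermite interpolation there is such a polynomial with zero $(N+2)$-jet at $e(p')$, and with the same $(N+2)$-jet at $e(p)$ as $((z-e(p))\cdot\hat v)^{j+2}$. Varying $q$ in this direction leaves unchanged the data at $p'$ and the numbers $\kappa^{(i)}(p,v)$ for $i<j$. It changes $\kappa^{(j)}(p,v)$ at the rate $\pm(j+2)!$.

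The derivative of $F_{e_q}$ in $q$ is therefore onto at $q=0$. By compactness it is onto for all small $q$, on a neighborhood of $K$. There, the zeros of $F_{e_q}$ form a submanifold of codimension $N+1>\dim\mathcal M$ in the product of the space of polynomials with $\mathcal M$. Its projection to the space of polynomials has measure zero, which proves density.
\end{proof}

The next statement gives explicit examples in the plane.

\begin{corollary}
There is no shy co-adapted coupling in the following domains:
\begin{enumerate}
\item a disc from which a closed, non-concentric interior disc has been removed;
\item a bounded planar domain with real analytic boundary, if no Euclidean isometry other than the identity maps a boundary component onto a boundary component.
\end{enumerate}
\end{corollary}

\begin{proof}
The first domain has no rotational symmetry, so Theorem \ref{t:one} applies. For the second, two disjoint plane arcs with the same curvature function are related by an isometry other than the identity. By analyticity, this isometry maps the boundary component containing the first arc onto the one containing the second. Now apply Theorem \ref{t:twin}.
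\end{proof}

\begin{remark}
In dimension $n\ge3$, the two players need not be related by an isometry even near the extremal arcs. In a spherical shell, give them the same radial part, and run the fixed-distance coupling of \cite{PP1} on the sphere, at an angle in $(0,\pi)$, with their common clock. The result is shy, and the arcs of Theorem \ref{t:twin} lie on a great circle of the inner sphere.
\end{remark}

\begin{remark}
The domains of Section \ref{s:many} satisfy the exterior sphere and interior cone conditions of \cite{BBK1}, but they have right-angled corners. We do not know whether a planar domain with \emph{smooth} boundary and at least two holes can have a shy co-adapted coupling without having a rigid one. By Theorem \ref{t:twin}, its boundary would have to contain two disjoint congruent arcs.
\end{remark}

\begin{remark}
The deterministic Man needs only a hole in order to stay away from the Lion. The Brownian Man needs much more. With one hole, the whole arena must be symmetric. In a smooth arena of any dimension, he needs a stretch of wall which bends exactly like the stretch along which the Lion is running.
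\end{remark}

\end{document}
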